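\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,
  itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
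\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Generic subfields and dimension sequences of UFDs]
{Generic subfields and dimension sequences of unique factorization domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give a short proof of the theorem of Tran, Vo, and Nguyen that
determines the sequences \((\dim R[X_1,\ldots,X_n])_{n\ge0}\) for
finite-dimensional unique factorization domains (UFDs) \(R\), and that
contains Bouvier's conjecture. The required UFD is the intersection of
a restricted product of pullback rings with a generic subfield of its
total ring of fractions. Its polynomial dimensions are found by
counting transcendence degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let \(R[n]\) denote the polynomial ring in \(n\ge0\) variables over a
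ring \(R\). The numbers \(a_n=\dim R[n]\) form the \emph{dimension
sequence} of \(R\). Seidenberg showed that, for \(a_0=d\), the possible
values of \(a_1\) are \(d+1,\ldots,2d+1\)
\cite{Seidenberg1953,Seidenberg1954}. Arnold and Gilmer found all
dimension sequences of finite-dimensional rings
\cite{ArnoldGilmer1974}, and Parker identified them with the sequences
of nonnegative integers such that \cite{Parker1975}
\begin{equation}\label{eq:P}
 a_n+1\le a_{n+1}\le a_n+\left\lfloor\frac{a_n+1}{n+1}\right\rfloor
 \qquad(n\ge0).
\end{equation}

A finite-dimensional domain with \(a_n=a_0+n\) for all \(n\) is a
\emph{Jaffard domain}. Bouvier's conjecture, recorded in
\cite{FontanaKabbaj2004}, predicted that some finite-dimensional UFD
is not of this kind; see also
\cite[Problem~37a]{CahenFontanaFrischGlaz2014}. Bouvier and Kabbaj
further expected the valuative dimension of a UFD to be able to exceed
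its Krull dimension by any prescribed positive integer
\cite{BouvierKabbaj1988}. Tran, Vo, and Nguyen recently settled both
conjectures through the following classification
\cite[Theorem~1.1]{TVN2026}.

\begin{theorem}[Tran--Vo--Nguyen]\label{thm:main}
An integer sequence \((a_n)_{n\ge0}\) with \(a_0=d\ge0\) is the
dimension sequence of a UFD if and only if it satisfies \eqref{eq:P}
and, when \(d\ge1\),
\begin{equation}\label{eq:K}
 a_1\le2d.
\end{equation}
\end{theorem}

\begin{corollary}[The conjectures of Bouvier and Bouvier--Kabbaj]
\label{cor:bouvier}
Some two-dimensional local UFD \(A\) has \(\dim A[1]=4\). For each
\(\ell\ge1\), some two-dimensional local UFD \(A\) has \(\dim A[1]=3\)
and valuative dimension \(2+\ell\).
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} known to us is the
one in \cite{TVN2026}. It builds a first family of UFDs by interlocking
coordinate substitutions that must preserve Hilbert irreducibility in
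many residue fields, builds a second family over the first, and glues
the results by a third limit construction. The purpose of this paper is
to give a much simpler proof.

The main point is that the rings carrying the prescribed dimensions
need not be factorial. It is enough that the elements outside one
prime ideal factor into primes, as the primitive polynomials over an
integrally closed local domain do. Theorem~\ref{thm:descent} passes in
one step from countably many such rings to a single UFD. It supplies
factoriality and gluing together, and because it accepts countably many
rings, each of them can have finite transcendence degree. We need no
Hilbert irreducibility, completions, or exact formula for
\(\dim R[n]\). The construction in \cite{TVN2026} also makes the ring
semilocal; this is not part of Theorem~\ref{thm:main}, and we do not
reprove it.

Several ingredients come from earlier work. Sections~\ref{sec:chains}
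and~\ref{sec:numerical} condense arguments of
\cite[Sections~2 and~3]{TVN2026}. Section~\ref{sec:modification} takes
from \cite[Section~5]{TVN2026} the idea of shrinking a divisor to a
curve by adjoining fractions of positive value; unions of rings
generated by such fractions appear already in David's example
\cite{David1973}. We carry this out over a field, using generic linear
combinations as in \cite{Hochster1973}. The coefficient rings in
Section~\ref{sec:pullback} are classical \(D+M\) towers, of the kind
used for the unrestricted problem
\cite{Seidenberg1954,ArnoldGilmer1974}. Finally,
Theorem~\ref{thm:descent} adapts Heitmann's method for finding
factorial subrings of complete local rings \cite{Heitmann1993}: adjoin
elements transcendental modulo prescribed primes, and intersect with a
field. The resulting inclusion is an analytic isomorphism along a
multiplicative set, a notion whose description by a torsion-free
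divisible cokernel can be found in \cite[Section~2]{Olberding2012}.

We first prove necessity and split each term of the sequence into
weights. We then construct one ring for each list of weights and pass
to a common factorial subring. All rings are commutative with identity.
We write \(\kappa(\fq)\) for the residue field of a prime \(\fq\), and
we fix the rational function field
\[
 k=\QQ(c_1,c_2,\ldots)
\]
in countably infinitely many variables.

\section{Prime chains and necessary conditions}\label{sec:chains}

Put \(e_n=a_n-n\). Then \eqref{eq:P} reads
\begin{equation}\label{eq:E}
 e_n\le e_{n+1}\le e_n+\left\lfloor\frac{e_n}{n+1}\right\rfloor.
\end{equation}
We use two standard facts about valuations \cite[Ch.~VI]{Bourbaki}.
Every prime of a domain is the center of a valuation of its fraction
field. In an extension of valued fields, the transcendence degree of
the residue extension is at most that of the field extension.

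\begin{lemma}\label{lem:lower}
Let \(B\) be a domain, and let \(w\) be a valuation of \(\Frac B\) that
is nonnegative on \(B\) and has center \(\fq\ne0\). Let
\(1\le m\le n+1\). If the residue field of \(w\) has transcendence
degree at least \(m-1\) over \(\kappa(\fq)\), then
\[
 \dim B[n]\ge m+\dim(B/\fq)[n].
\]
\end{lemma}

\begin{proof}
Take \(u_1,\ldots,u_{m-1}\in\Frac B\) of value zero, with residues
algebraically independent over \(\kappa(\fq)\). Let
\(P_j\subset B[n]\) be the kernel of the substitution
\(X_i\mapsto u_i\) for \(i\le j\). These primes meet \(B\) in zero,
and clearing the denominator of \(X_j-u_j\) shows that
\(P_{j-1}\subsetneq P_j\). A polynomial relation over \(B\) among the
\(u_i\) has all its coefficients in \(\fq\). Hence
\(0=P_0\subsetneq\cdots\subsetneq P_{m-1}\subsetneq\fq[n]\).
\end{proof}

\begin{proposition}\label{prop:necessary}
If a sequence of integers \((a_n)\) is the dimension sequence of a UFD
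\(R\), then it satisfies \eqref{eq:P}, and also \eqref{eq:K} when
\(d=a_0\ge1\).
\end{proposition}

\begin{proof}
Clearly \(e_n\le e_{n+1}\). Take a chain
\(P_0\subsetneq\cdots\subsetneq P_L\) in \(R[n+1]\) with
\(L=a_{n+1}\), and put \(\fp_j=P_j\cap R\) and
\(t_j=\trdeg_{\kappa(\fp_j)}\kappa(P_j)\in[0,n+1]\). The integers
\(m_j=1+t_{j+1}-t_j\), \(0\le j<L\), are at most \(n+2\), and their
sum is \(L+t_L-t_0\ge e_{n+1}\).

Suppose that \(m_j>0\). Then \(\fp_j\ne\fp_{j+1}\), since otherwise
\(t_{j+1}<t_j\). Choose a valuation of \(\kappa(P_j)\) centered at
\(P_{j+1}/P_j\). Its residue field contains \(\kappa(P_{j+1})\), so
its restriction to \(\kappa(\fp_j)\) has residue transcendence degree
at least \(t_{j+1}-t_j=m_j-1\) over \(\kappa(\fp_{j+1})\). By
Lemma~\ref{lem:lower},
\(\dim(R/\fp_j)[n]\ge\min(n+1,m_j)+\dim(R/\fp_{j+1})[n]\). Adding
these inequalities gives
\[
 e_n\ge\sum_{m_j>0}\min(n+1,m_j)\ge\frac{n+1}{n+2}\sum_{m_j>0}m_j
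 \ge\frac{n+1}{n+2}\,e_{n+1},
\]
which proves \eqref{eq:E}.

Let \(d\ge1\). At most two members of a chain in \(R[1]\) lie over the
same prime of \(R\). A chain with \(2d+2\) members would therefore have
two members over zero and two over a prime \(\fp\) of height one. This
is impossible, because \(R_\fp\) is a DVR and so \(\dim R_\fp[1]=2\).
\end{proof}

\section{Reduction to finite weights}\label{sec:numerical}

\begin{proposition}\label{prop:weights}
Suppose that \(a_0=d\ge1\) and that \eqref{eq:P} and \eqref{eq:K}
hold. For every \(N\ge0\) there are positive integers
\(m_1,\ldots,m_r\le N+1\), with \(r\ge1\) and sum \(e_N\), such that
for all \(n\ge0\),
\begin{align}
 \sum_{i=1}^{r}\min(n+1,m_i)&\le e_n,\label{eq:W1}\\
 2+\sum_{i=1}^{r-1}\min(n+1,m_i)&\le e_n
 \qquad\text{if }m_r\ge2.\label{eq:W2}
\end{align}
\end{proposition}

\begin{proof}
Since \(e_N\ge d\ge1\), we can write \(e_N=m_1+\cdots+m_r\) with
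\(m_1=\cdots=m_{r-1}=N+1\) and \(1\le m_r\le N+1\). Let \(h_n\) be the
left side of \eqref{eq:W1}. For \(n\ge N\) we have \(h_n=e_N\le e_n\).
If \(e_n<h_n\) for some \(n<N\), then \(e_n<r(n+1)\), and
\eqref{eq:E} gives
\[
 e_{n+1}\le e_n+r-1<h_n+r-1\le h_{n+1}.
\]
Iteration leads to the contradiction \(e_N<h_N\). This proves
\eqref{eq:W1}.

If \(m_r\ge2\), then \eqref{eq:W2} follows from \eqref{eq:W1} for
\(n\ge1\). Moreover every \(m_i\) is at least \(2\), so
\(2r=h_1\le e_1\le2d-1\). Thus \(r+1\le d\), which is \eqref{eq:W2}
for \(n=0\).
\end{proof}

\section{Generic modifications of affine space}\label{sec:modification}

The \emph{order valuation} of a rational function field
\(K(x_1,\ldots,x_m)\) assigns to a nonzero polynomial the least total
degree of its terms. Its residue field is purely transcendental over
\(K\), with the residues of \(x_2/x_1,\ldots,x_m/x_1\) as independent
generators.

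\begin{theorem}\label{thm:modification}
Let \(K=\QQ(z_1,z_2,\ldots)\) be purely transcendental of countably
infinite degree, let \(m\ge1\), and let \(w\) be the order valuation of
\(\Omega=K(x_1,\ldots,x_m)\). There are a UFD \(G\subset\Omega\) and an
ideal \(J\) of \(G\) such that
\begin{enumerate}
\item \(G=K[x_1]\oplus J\), the elements \(x_2,\ldots,x_m\) lie in
\(J\), and \(w>0\) on \(J\);
\item \(\trdeg_K G/sG\le1\) for every prime element \(s\notin J\) of
\(G\).
\end{enumerate}
\end{theorem}

For \(m\le2\) the polynomial ring will do, so assume \(m\ge3\). We use
the following standard results \cite[\S\S17 and~20]{Matsumura}.
Cohen--Macaulay rings have no embedded primes, and they remain
Cohen--Macaulay under polynomial extension, localization, and division
by a regular sequence. By Nagata's criterion, a Noetherian domain \(R\)
is a UFD if \(R[1/s]\) is one for some prime element \(s\). Also, if
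\(u,v\) are nonzero elements of a domain \(R\) and one of them is a
nonzerodivisor modulo the other, then
\begin{equation}\label{eq:fraction}
 R[Y]/(vY-u)\cong R[u/v].
\end{equation}
Indeed, either hypothesis says that \(uR\cap vR=uvR\). So \(v\) divides
the leading coefficient of any polynomial vanishing at \(u/v\), and one
lowers its degree by subtracting a multiple of \(vY-u\).

Let \(O\) be the localization of \(K[x_1,\ldots,x_m]\) at
\((x_2,\ldots,x_m)\), and put
\[
 \fn=\{f\in(x_2,\ldots,x_m)O:\ w(f)>0\}.
\]
Then \(H=K[x_1]\oplus\fn\) is a subring of \(O\) with ideal \(\fn\),
and \(w\ge0\) on \(H\). Elements of \(H\setminus\fn\) are units of
\(O\). Hence
\begin{equation}\label{eq:divide}
 s\in H\setminus\fn,\quad g\in\fn,\quad w(g)>w(s)
 \quad\Longrightarrow\quad g/s\in\fn.
\end{equation}

A \emph{stage} over \(K_l=\QQ(z_1,\ldots,z_l)\) is a Cohen--Macaulay
UFD \(B\subset K_l(x_1,\ldots,x_m)\) generated over
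\(K_l[x_1,\ldots,x_m]\) by finitely many elements of \(\fn\). It has
dimension \(m\), and \(B=K_l[x_1]\oplus(B\cap\fn)\). For \(l'\ge l\),
the \emph{scalar extension} \(K_{l'}B\cong K_{l'}\otimes_{K_l}B\) is a
localization of a polynomial ring over \(B\). It is again a stage, and
each prime of \(B\) extends to a prime lying over it, whose quotient
has the same dimension.

\begin{lemma}\label{lem:step}
Let \(s\notin\fn\) be a prime element of a stage \(B\). There is a
stage \(B'\supset B\), over a field \(K'\), in which all prime elements
of \(B\) remain prime and any two elements of \(B\) are algebraically
dependent over \(K'\) modulo \(s\).
\end{lemma}

\begin{proof}
\emph{Cutting the divisor down to a curve.}
For \(0\le i\le m-2\) we find a scalar extension \(C=K'B\) and elements
\(g_1,\ldots,g_i\in C\cap\fn\), all of value greater than \(w(s)\),
such that
\begin{equation}\label{eq:cut}
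 C/(s,g_1,\ldots,g_j)\text{ is a domain of dimension }m-1-j
 \text{ containing }B/sB\qquad(0\le j\le i).
\end{equation}
For \(i=0\) take \(C=B\). Suppose that \eqref{eq:cut} holds and
\(i<m-2\). The sequence \(s,g_1,\ldots,g_i\) is then regular, so
\(E=C/(s,g_1,\ldots,g_i)\) is a Cohen--Macaulay affine domain of
dimension at least two. Put \(I=(C\cap\fn)^{w(s)+1}\). As
\(C/(sC+C\cap\fn)\) is a proper quotient of \(K'[x_1]\), any prime of
\(E\) containing \(IE\) is maximal. In particular \(IE\ne0\), so some
\(u\in I\) has as its image \(\bar u\in E\) a nonzero nonunit. The
associated primes of \(E/\bar uE\) have height one and are therefore
not maximal. By prime avoidance, some \(v\in I\) has image \(\bar v\)
outside all of them.

Let \(z\) be the first of the variables \(z_l\) not in \(K'\), and put
\(g_{i+1}=vz-u\). This element lies in \(\fn\) and has value greater
than \(w(s)\). By \eqref{eq:fraction},
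\[
 E[z]/(g_{i+1})\cong E[\bar u/\bar v],\qquad z\mapsto\bar u/\bar v.
\]
The element \(\bar u/\bar v\) is transcendental over \(K'\), since it
is a nonzero nonunit in the localization of \(E\) at a minimal prime of
\(\bar u\). Inverting \(K'[z]\setminus\{0\}\) therefore gives a domain
between \(E\) and \(\Frac E\). It is affine over \(K'(z)\), so its
dimension is \(\dim E-1\). Thus \eqref{eq:cut} holds for \(i+1\), with
\(K'(z)B\) in place of \(C\).

\emph{Adjoining the fractions.}
Now take \(i=m-2\), and put \(C_j=C[g_1/s,\ldots,g_j/s]\). We claim
that \(C_j\) is Cohen--Macaulay and
\[
 C_j/sC_j\cong\bigl(C/(s,g_1,\ldots,g_j)\bigr)[Y_1,\ldots,Y_j].
\]
If this holds for some \(j<m-2\), then \(s\) is prime in \(C_j\) and
does not divide \(g_{j+1}\). So \eqref{eq:fraction} gives
\(C_{j+1}\cong C_j[Y_{j+1}]/(sY_{j+1}-g_{j+1})\), and the claim holds
for \(j+1\).

Put \(B'=C_{m-2}\). The element \(s\) is prime in \(B'\) and
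\(B'[1/s]=C[1/s]\), so \(B'\) is a UFD by Nagata's criterion. It is a
stage by \eqref{eq:divide}. The map \(B/sB\to B'/sB'\) is injective and
factors through the one-dimensional affine \(K'\)-domain
\(C/(s,g_1,\ldots,g_{m-2})\), which gives the algebraic dependence.
Finally, a prime element of \(B\) not associated to \(s\) is prime in
\(B'[1/s]\) and is not divisible by \(s\) in the UFD \(B'\). It is
therefore prime in \(B'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modification}]
Choose a sequence \(s_1,s_2,\ldots\) in which every element of the
countable field \(\Omega\) occurs infinitely often. Start from
\(B_0=\QQ[x_1,\ldots,x_m]\). To obtain \(B_j\) from \(B_{j-1}\), apply
Lemma~\ref{lem:step} to \(s_j\) if it is a prime element of \(B_{j-1}\)
outside \(\fn\), and then, in either case, extend scalars by one more
variable. Put \(G=\bigcup_jB_j\) and \(J=G\cap\fn\). Assertion (i) is
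immediate.

A prime element of \(B_j\) is prime in all later stages, hence in
\(G\). Consequently \(G\) is a UFD, and a prime element \(s\) of \(G\)
is prime in every \(B_j\) that contains it. If \(s\notin J\), then any
two elements of \(G\) lie, together with \(s\), in some \(B_{j-1}\)
with \(s_j=s\). They are therefore algebraically dependent over \(K\)
modulo \(s\). This is (ii).
\end{proof}

\section{Pullbacks with prescribed transcendence degrees}
\label{sec:pullback}

\begin{definition}
A \emph{factorial pair} \((T,\fp)\) consists of a countable domain
\(T\supset k\) and a prime ideal \(\fp\) such that every element of
\(T\setminus\fp\) is a unit times a finite product of prime elements
of \(T\).
\end{definition}

For a prime \(\fq\) of a \(k\)-algebra, put
\(\delta(\fq)=\trdeg_k\kappa(\fq)\).

\begin{theorem}\label{thm:pair}
Let \(m_1,\ldots,m_r\) be positive integers, \(r\ge1\), and put
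\(\sigma_i=m_1+\cdots+m_i\), with \(\sigma_0=0\). There is a factorial
pair \((T,\fp)\) with \(\trdeg_kT=\sigma_r\) such that
\begin{enumerate}
\item \(\delta(\fq)\in\{\sigma_0,\ldots,\sigma_{r-1},\sigma_{r-1}+1\}\)
for every prime \(\fq\not\subseteq\fp\) of \(T\);
\item if a subring \(A\subseteq T\) satisfies \(T=A+sT\) for all
\(s\in T\setminus\fp\), then \(\dim A[n]\ge n+\sigma_r\) whenever
\(n+1\ge\max_im_i\).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The coefficient ring.}
Put \(D_0=L_0=k\). For \(1\le i\le r\), let \(L_i\) be a rational
function field in \(m_i\) variables over \(L_{i-1}\), with order
valuation \(w_i\), and put
\[
 M_i=\{f\in L_i:\ w_i(f)>0\},\qquad D_i=D_{i-1}+M_i.
\]
Then \(\Frac D_i=L_i\) and \(D_i/M_i=D_{i-1}\). By induction \(D_i\) is
local, because \(1+M_i\) consists of units. It is also integrally
closed. Indeed, an element of \(L_i\) integral over \(D_i\) has
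nonnegative value, and its residue is integral over \(D_{i-1}\). As the
residue field is purely transcendental over \(L_{i-1}\), this residue
lies in \(L_{i-1}\), hence in \(D_{i-1}\).

If \(0\ne f\in D_i\) and \(g\in M_i\), then \(g^l/f\in M_i\) for large
\(l\). Thus every nonzero prime of \(D_i\) contains \(M_i\), and
\(\delta\) takes only the values \(\sigma_0,\ldots,\sigma_i\) on the
primes of \(D_i\).

Write \(D=D_{r-1}\) and \(K=L_{r-1}\), and let \(\fm\) be the maximal
ideal of \(D\). Write \(L_r=K(x_1,\ldots,x_m)\), with \(m=m_r\) and
\(x=x_1\). Call the elements of \(D[x]\setminus\fm[x]\)
\emph{primitive}. If \(f=\sum f_ix^i\) and \(g=\sum g_jx^j\) lie in
\(K[x]\) and \(fg\in D[x]\), then every \(f_ig_j\) lies in \(D\): by
Gauss's lemma it lies in every valuation overring of \(D\). Two
consequences follow.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(f\) is primitive and \(fg\in D[x]\), then \(g\in D[x]\),
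since some \(f_i\) is a unit.
\item If \(fg\) is primitive, then so is a scalar multiple of \(f\):
some \(f_ig_j\) is a unit of \(D\), and we take \(g_jf\).
\end{enumerate}

\emph{The pair.}
The field \(K\) is purely transcendental of countably infinite degree
over \(\QQ\). Take \(G=K[x]\oplus J\subset L_r\) from
Theorem~\ref{thm:modification}, and put
\[
 T=D[x]\oplus J,\qquad \fp=\fm[x]\oplus J.
\]
Since \(D[x_1,\ldots,x_m]\subseteq T\subseteq D_r\), the ring \(T\) is
countable of transcendence degree \(\sigma_r\) over \(k\). Applying (a)
in \(G/J=K[x]\) gives
\begin{equation}\label{eq:contract}
 fG\cap T=fT\qquad(f\in T\setminus\fp).
\end{equation}
Let \(s\in T\setminus\fp\), and write \(s=up_1\cdots p_l\) with \(u\) a
unit and the \(p_j\) prime in \(G\). By (b), we may rescale each
\(p_j\) by an element of \(K^\times\) so that \(p_j\in T\setminus\fp\).
Then \eqref{eq:contract} shows that the \(p_j\) are prime in \(T\), that
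\(u\in T\setminus\fp\), and that \(uT=uG\cap T=T\). So \((T,\fp)\) is a
factorial pair.

\emph{Proof of \textup{(i)}.}
Let \(\fq\not\subseteq\fp\). If \(J\subseteq\fq\), then \(\fq/J\) is a
prime of \(D[x]\) containing a primitive polynomial. Hence
\(\kappa(\fq)\) is algebraic over \(\kappa(\fq\cap D)\), and
\(\delta(\fq)\in\{\sigma_0,\ldots,\sigma_{r-1}\}\). Otherwise choose
\(y\in J\setminus\fq\). Since \(T[1/y]=G[1/y]\), there is a prime of
\(G\) over \(\fq\) with the same residue field. It is not contained in
\(J\), so it contains a prime element outside \(J\). By
Theorem~\ref{thm:modification}(ii), \(\kappa(\fq)\) is an extension of
\(K\) of transcendence degree at most one. Thus \(\delta(\fq)\) is
\(\sigma_{r-1}\) or \(\sigma_{r-1}+1\).

\emph{Proof of \textup{(ii)}.}
We have \(T=A+x^2T\), and \(w_r\ge2\) on \(x^2T\). Hence
\(A/(A\cap M_r)=D\), and there are \(x_1',\ldots,x_m'\in A\) with
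\(w_r(x_j'-x_j)\ge2\). These are nonzero elements of \(A\cap M_r\), and
\(x_j'/x_1'\) has the same residue as \(x_j/x_1\). Applying
Lemma~\ref{lem:lower} to \(A\), and then to \(D_{r-1},\ldots,D_1\), we
obtain
\[
 \dim A[n]\ge m_r+\dim D_{r-1}[n]\ge\cdots\ge\sigma_r+\dim k[n]
 =\sigma_r+n.\qedhere
\]
\end{proof}

\section{Generic subfields and factorial subrings}\label{sec:descent}

\begin{theorem}\label{thm:descent}
Let \((T_i,\fp_i)\), \(i\ge0\), be factorial pairs. There is a countable
UFD \(A\supset\QQ\), with a flat embedding into each \(T_i\), such that
\begin{enumerate}
\item \(A\cap\fp_i=0\) for every \(i\);
\item \(T_i=A+sT_i\) for every \(i\) and every
\(s\in T_i\setminus\fp_i\);
\item each prime element \(p\) of \(A\) is a nonunit in exactly one
\(T_i\), and for this \(i\) the map \(A/pA\to T_i/pT_i\) is an
isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(T\subset\prod_iT_i\) be the countable \(k\)-algebra of sequences
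that are eventually equal to a constant in \(k\). Let \(S\subset T\)
consist of the sequences whose \(i\)-th coordinate is outside \(\fp_i\)
for every \(i\). This is a multiplicative set of nonzerodivisors. Call
an element of \(S\) \emph{elementary} if one coordinate is a prime
element and all the others are units. Every element of \(S\) is a unit
of \(T\) times a finite product of elementary elements.

\emph{The subfield.}
Enumerate \(T\times S\) as \((t_j,s_j)_{j\ge1}\). We choose
successively
\[
 y_j=t_j+\gamma_js_j,\qquad \gamma_j\in\{c_1,c_2,\ldots\},
\]
so that the images of the \(y_j\) in each \(\kappa(\fp_i)\) are
algebraically independent over \(\QQ\). At step \(j\), let
\(F_i\subseteq\kappa(\fp_i)\) be the field generated over \(\QQ\) by the
images of \(y_1,\ldots,y_{j-1},t_j,s_j\). Only finitely many of the
\(c_l\) are algebraic over a given \(F_i\), and for all large \(i\) the
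\(F_i\) are one and the same subfield of \(k\). So we can take
\(\gamma_j\) transcendental over every \(F_i\). Since \(s_j\) has
nonzero image in \(F_i\), the image of \(y_j\) is then transcendental
over \(F_i\), as required.

Every nonzero element of \(\QQ[y_1,y_2,\ldots]\) now lies in \(S\).
Hence \(S^{-1}T\) contains the field \(F=\QQ(y_1,y_2,\ldots)\). Define
\[
 A=F\cap T.
\]
A nonzero element of \(A\) divides a nonzero element of
\(\QQ[y_1,y_2,\ldots]\), so it belongs to \(S\). This shows that the
projections \(A\to T_i\) are injective, and it proves (i). As \(A\)
contains every \(y_j\), we have \(T=A+sT\) for all \(s\in S\), which
gives (ii). For \(0\ne f\in A\) we also have \(fT\cap A=fA\), because
\(F\) is a field. Therefore
\begin{equation}\label{eq:analytic}
 A/fA\xrightarrow{\ \sim\ }T/fT\qquad(0\ne f\in A).
\end{equation}

\emph{Factoriality.}
The pairs \((0,s)\) show that every \(s\in S\) has a multiple
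\(\gamma s\in A\) with \(\gamma\in k^\times\). A nonzero \(f\in A\) can
thus be written as \(up_1\cdots p_l\), with \(u\in T^\times\) and with
elementary elements \(p_j\) that lie in \(A\). Both \(u\) and
\(u^{-1}\) belong to \(F\cap T=A\). If \(p\in A\) is elementary, with
its prime coordinate in \(T_i\), then \eqref{eq:analytic} gives
\(A/pA\cong T/pT\cong T_i/pT_i\). So \(p\) is prime in \(A\). It follows
that \(A\) is a UFD whose prime elements are elementary, and (iii)
holds.

\emph{Flatness.}
By \eqref{eq:analytic}, multiplication by any nonzero \(f\in A\) is
bijective on \(T/A\). Thus \(T/A\) is a vector space over \(\Frac A\),
and so is a flat \(A\)-module. Hence \(T\) is flat over \(A\), and so is
its direct summand \(T_i\).
\end{proof}

\section{Assembly and applications}\label{sec:assembly}

Recall that flat maps satisfy going down
\cite[Theorem~9.5]{Matsumura}, and that \(\delta\) strictly decreases
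along a strictly increasing chain of primes in a domain of finite
transcendence degree over \(k\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessary} gives necessity. If \(d=0\), then
\eqref{eq:E} makes every \(e_n\) zero, and a field has this dimension
sequence. So let \(d\ge1\), and assume \eqref{eq:P} and \eqref{eq:K}.
For each \(N\ge0\), take the weights of
Proposition~\ref{prop:weights} and the corresponding pair
\((T_N,\fp_N)\) of Theorem~\ref{thm:pair}. Let \(A\) be the UFD that
Theorem~\ref{thm:descent} attaches to these pairs. By part (ii) of the
last two theorems,
\[
 \dim A[N]\ge N+e_N=a_N\qquad(N\ge0).
\]

For the reverse inequality, let \(P_0\subsetneq\cdots\subsetneq P_L\)
be a chain of primes in \(A[n]\). We must show that \(L-n\le e_n\), and
we may assume \(L>n\). At most \(n+1\) members lie over zero, so
\(P_j\cap A\ne0\) for \(j>n\). In particular \(P_L\) contains a prime
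element of \(A\). By Theorem~\ref{thm:descent}(iii), \(P_L\) is then
the contraction of a prime of \(T_N[n]\) for some \(N\). Write
\((T,\fp)\) for this pair, \(m_1,\ldots,m_r\) for its weights, and
\(\sigma_i\) for their partial sums. Going down gives a chain
\(Q_0\subsetneq\cdots\subsetneq Q_L\) in \(T[n]\) over the given one.
Put \(\fq_j=Q_j\cap T\). The integers \(\delta(Q_j)\) strictly
decrease, and
\begin{equation}\label{eq:delta}
 \delta(\fq_j)\le\delta(Q_j)\le\delta(\fq_j)+n,\qquad
 \delta(Q_j)\le\sigma_r+n-j.
\end{equation}
For \(j>n\) we have \(\fq_j\not\subseteq\fp\), by
Theorem~\ref{thm:descent}(i). So \(\delta(\fq_j)\) either belongs to
\(\Sigma=\{\sigma_0,\ldots,\sigma_{r-1}\}\) or equals
\(\sigma_{r-1}+1\). Observe that the set
\(\Sigma_n=\Sigma+\{0,\ldots,n\}\) has exactly \(\min(n+1,m_i)\)
elements in the interval \([\sigma_{i-1},\sigma_i)\).

\emph{Case 1: \(\delta(\fq_j)\in\Sigma\) for all \(j>n\).}
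By \eqref{eq:delta}, the \(L-n\) distinct integers \(\delta(Q_j)\),
\(j>n\), lie in \(\Sigma_n\cap[0,\sigma_r)\). Hence \eqref{eq:W1} gives
\[
 L-n\le\sum_{i=1}^r\min(n+1,m_i)\le e_n.
\]

\emph{Case 2: \(\delta(\fq_j)=\sigma_{r-1}+1\) for some \(j>n\).}
Consider any such \(j\). As \(\fq_j\ne0\), we have
\(\sigma_{r-1}+1<\sigma_r\), that is, \(m_r\ge2\). Choose a prime
element \(p\) of \(A\) in \(P_j\). It is a nonunit of \(T\), so
\(A/pA=T/pT\). Thus \(pT\subseteq\fq_j\) is a prime not contained in
\(\fp\), and Theorem~\ref{thm:pair}(i) gives
\(\delta(pT)\le\delta(\fq_j)\). It follows that \(\fq_j=pT\) and
\(P_j\cap A=pA\).

The primes \(P_0,\ldots,P_j\) therefore survive in \(A_{pA}[n]\), which
has dimension \(n+1\) because \(A_{pA}\) is a DVR. Consequently
\(j=n+1\), and \(P_j\) becomes maximal in that ring. By the
Nullstellensatz, \(\kappa(Q_j)=\kappa(P_j)\) is algebraic over
\(\kappa(\fq_j)=\kappa(pA)\). Hence
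\(\delta(Q_{n+1})=\sigma_{r-1}+1\), and \(\delta(\fq_l)\in\Sigma\) for
every \(l>n+1\). The \(L-n-1\) distinct integers \(\delta(Q_l)\),
\(l>n+1\), thus lie in \(\Sigma_n\cap[0,\sigma_{r-1}]\). Now
\eqref{eq:W2} gives
\[
 L-n\le2+\sum_{i=1}^{r-1}\min(n+1,m_i)\le e_n.
\]

In both cases \(L\le a_n\). Therefore \(\dim A[n]=a_n\) for all
\(n\ge0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bouvier}]
The two sequences \(a_n=n+e_n\) given by
\[
 e_n=\min(n+2,3)\qquad\text{and}\qquad
 e_n=\max\{2,\min(n+1,\ell+2)\}
\]
satisfy \eqref{eq:P} and \eqref{eq:K} with \(d=2\). Put \(N=1\) for the
first and \(N=\ell+1\) for the second. Realize the sequence by a UFD
\(R\), choose a longest prime chain in \(R[N]\), and let \(A\) be the
localization of \(R\) at the contraction of its largest member. Then
\(\dim A[n]\le a_n\) for all \(n\), with equality for \(n=N\). Since
\(e_N\ge3\), the local UFD \(A\) is neither a field nor a DVR, so
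\(\dim A=2\). This settles the first assertion. In the second case
\(\dim A[1]=3\), and Jaffard's formula
\(\dim_{\mathrm v}A=\sup_n(\dim A[n]-n)\) for the valuative dimension
\cite[Ch.~IV]{Jaffard1960} gives \(\dim_{\mathrm v}A=2+\ell\).
\end{proof}

\begin{remark}
Bouvier's conjecture alone does not require
Section~\ref{sec:modification}. For the weights \((2,1)\), the pair of
Theorem~\ref{thm:pair} is simply \((D[x],M[x])\), where \(D=k+M\) and
\(M\) is the maximal ideal of the order valuation of \(k(u,v)\). Apply
Theorem~\ref{thm:descent} to copies of this pair. Case~1 above gives
\(\dim A\le2\), while Theorem~\ref{thm:pair}(ii) gives
\(\dim A[1]\ge4\).
\end{remark}

\end{document}
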